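\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\uhr{\upharpoonright}
\def\h{\hat}
\def\DK{\mathcal D_K}
\def\Y{\mathcal Y}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Size}{Size}

\title{Randomness is definable from two $K$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D32; Secondary 03D30, 68Q30}
\keywords{algorithmic randomness, Kolmogorov complexity, $K$-degree, definability, biinterpretability}

\begin{document}
\begin{abstract}
The $K$-degrees order reals by the prefix-free complexity of their initial segments. We show that the Martin-L\"of random degrees are first-order definable in this partial order from two parameters, whose complexity functions are explicit piecewise linear functions. We also show that, inside the $K$-degrees, the degrees of sparse sets are biinterpretable with second-order arithmetic, with parameters. Combining the two results, we define relative randomness uniformly in the oracle. It follows that $n$-randomness, arithmetical randomness, $\Delta^1_1$-randomness and van Lambalgen reducibility are all definable with parameters.
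\end{abstract}
\maketitle

\section{Introduction}
Let $K$ denote prefix-free Kolmogorov complexity. The Levin--Schnorr theorem says that $x\in 2^\omega$ is Martin-L\"of random, or \emph{1-random}, exactly when $K(x\uhr n)\geq n-O(1)$. This suggests comparing the randomness of two reals by
\[
x\leq_K y\quad\Longleftrightarrow\quad K(x\uhr n)\leq K(y\uhr n)+O(1).
\]
The induced partial order $\DK$ of \emph{$K$-degrees} was introduced by Downey, Hirschfeldt and LaForte \cite{DHL}. We refer to \cite{DH} for background.

How much does this order know about randomness? Miller and Yu \cite{MY08} proved that $n$-randomness is closed upward. More generally, they proved that $x\leq_K y$ implies the \emph{van Lambalgen reducibility} $x\leq_{vL}y$, which means that $y\oplus a$ is 1-random whenever $x\oplus a$ is. But the simplest order properties do not single out the random degrees. There is no minimal random degree \cite{MY11}. Miller \cite{Miller} conjectured that the 2-random degrees are maximal, and Liu \cite{Liu} showed that no degree is maximal. Every random degree fails to have a common upper bound with some other degree \cite{MY08}, but Wang \cite{Wang} found non-random degrees with the same property. Wang asked whether the random degrees are definable in $\DK$. He also asked whether a real must be random if it bounds every $z$ with $K(z\uhr n)\leq n+O(1)$.

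Our main result answers the second question, and answers the first with two parameters.

\begin{theorem}\label{thm:main}
There are reals $B\leq_K M$ such that the following are equivalent for every real $x$.
\begin{enumerate}
\item $x$ is 1-random.
\item $z\leq_K x$ for every $z$ with $K(z\uhr n)\leq n+O(1)$.
\item $z\leq_K x$ for every $z$ satisfying
\begin{equation}\label{eq:probe}
\forall v\leq_K M\ \big(v\not\leq_K B\ \rightarrow\ \exists u\,(z\leq_K u\wedge B\leq_K u\wedge v\not\leq_K u)\big).
\end{equation}
\end{enumerate}
Here $K(M\uhr n)=n/4+O(1)$, and $K(B\uhr n)$ is within $O(1)$ of a computable function.
\end{theorem}

To treat all oracles at once we need to name reals inside $\DK$. Let $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$, and put
\[
\h x:=\{\tow(k):k\in x\}.
\]
We call the degrees of the reals $\h x$ \emph{sparse}. The next theorem is an analog, for these degrees, of the theorem of Slaman and Woodin that the Turing degrees are biinterpretable with second-order arithmetic with parameters (see \cite{Slaman}). From now on, \emph{definable} means first-order definable in $(\DK,\leq)$ from finitely many parameters.

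\begin{theorem}\label{thm:bi}
There are a definable set $\Y\subseteq\DK$ and a surjection $\pi:\Y\to 2^\omega$ such that:
\begin{enumerate}
\item the $\pi$-preimage of every projective relation on $2^\omega$ is definable;
\item the map sending $y\in\Y$ to the degree of $\widehat{\pi(y)}$ is definable.
\end{enumerate}
Hence a relation on the sparse degrees is definable if and only if the relation it induces on reals is projective.
\end{theorem}

\begin{theorem}\label{thm:rel}
The relation ``$y\in\Y$ and $x\oplus\pi(y)$ is 1-random'' is definable.
\end{theorem}

So $\leq_{vL}$ is definable. Every Turing degree above $\emptyset'$ contains a 1-random real, by the Ku\v cera--G\'acs theorem. By van Lambalgen's theorem, randomness relative to all members of a projective class of oracles above $\emptyset'$ is therefore definable. This covers $n$-randomness, arithmetical randomness and $\Delta^1_1$-randomness. Since second-order arithmetic is rigid, an automorphism of $\DK$ that fixes our finitely many parameters fixes every sparse degree and keeps every $K$-degree inside its $vL$-degree.

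We do not know whether the parameters can be removed. Nor do we settle whether every real is $K$-below a random real \cite[Question~9.8]{MN}; see \cite{BL,Zhao} for recent work on that question.

\medskip
\noindent\textbf{Intuition.}
Suppose that $z$ has fallen $j$ bits behind at some length. It can recover $j$ bits from the complexity of a later length below $2^j$, and no more. So $z$ can touch the line $K(z\uhr n)=n$ without crossing it. Every non-random real dips below this line at lengths where some such $z$ touches it. Formula \eqref{eq:probe} says that $z$ falls behind by the right amount at the right places.

For Theorem \ref{thm:bi} we use reals so simple that a length $n$ has room for a description of the first $n$ bits. For these reals $\leq_K$ expresses that one real contains the information of another, while comparison with suitable larger reals measures the amount of information.

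\medskip
\noindent\textbf{Organization.}
In Section \ref{sec:frame} we define $B$ and $M$, state two propositions, and derive Theorems \ref{thm:main} and \ref{thm:rel}. The propositions are proved in Sections \ref{sec:sound} and \ref{sec:rich}. Section \ref{sec:bi}, which is independent of Section \ref{sec:rand}, proves Theorem \ref{thm:bi}.

\medskip
\noindent\textbf{Notation.}
In first-order formulas a real stands for its degree. Logarithms are binary. We write $x[m,n)$ for $x(m)\cdots x(n-1)$. We write $\sigma^*$ for the first shortest program for $\sigma$; it carries the same information as $(\sigma,K(\sigma))$. We freely use the coding theorem and symmetry of information,
\[
K(\sigma,\tau)=K(\sigma)+K(\tau\mid\sigma^*)+O(1).
\]
By Kraft's inequality, for any $w$ and $c$, a uniformly random string $\rho$ satisfies
\begin{equation}\label{eq:kraft}
K(\rho'\mid w)\geq|\rho'|-c\quad\text{for all prefixes $\rho'$ of $\rho$}
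\end{equation}
with probability at least $1-2^{-c}$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:rel}}\label{sec:rand}

\subsection{Framework and observation}\label{sec:frame}
The following is a special case of results of Staiger \cite{Staiger}. We include the short proof.

\begin{lemma}\label{lem:smooth}
If $\frac1{16}\leq f(n+1)-f(n)\leq\frac12$ for all $n$, then $K(x\uhr n)=f(n)+O(1)$ for some real $x$.
\end{lemma}
\begin{proof}
Fix a large $\ell$. For every $\sigma$ we have $K(\sigma0^\ell)\leq K(\sigma)+\ell/16$. If $\rho\in2^\ell$ and $K(\rho\mid\sigma^*)\geq\ell$, then $K(\sigma\rho)\geq K(\sigma)+\ell/2$. Build $x$ by using the first kind of extension when $K(\sigma)\geq f(|\sigma|)$, and the second kind otherwise. Appending one bit changes $K$ by $O(1)$, so the error stays bounded.
\end{proof}

Fix a computable $g:\omega\to\omega$ with $g(i)\leq i$, and let
\[
n_0:=2^{10},\qquad n_{i+1}:=2^{3n_i/4+g(i)}.
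\]
The interval $[3n_i/4,n_i]$ is the $i$th \emph{window}. If $n$ lies in a window, let $\delta(n)$ be its distance to the nearer endpoint; otherwise let $\delta(n)=0$. Put
\[
\beta(n):=n/4-\delta(n)/8.
\]
The increments of $\beta$ lie in $[1/8,3/8]$. By Lemma \ref{lem:smooth} there are reals $M,B$ with
\[
K(M\uhr n)=n/4+O(1),\qquad K(B\uhr n)=\beta(n)+O(1).
\]
Call $z$ a \emph{probe} if it satisfies \eqref{eq:probe}.

\begin{proposition}\label{prop:sound}
Every probe $z$ satisfies $K(z\uhr n_i)\leq n_i/4+O(1)$.
\end{proposition}

\begin{proposition}\label{prop:rich}
Let $S\subseteq\omega$ and $x\in2^\omega$. Suppose that $\ell+g(i)-K(x\uhr\ell,i)$ is unbounded above on the pairs $(\ell,i)$ with $i\in S$ and $\ell\leq i$. Then there is a probe $z\not\leq_K x$ which is zero outside $\bigcup_{i\in S}[n_i/2,n_{i+1}/32)$.
\end{proposition}

To describe $z\uhr n$ we may describe $z\uhr n_i$, then $n$, then the remaining bits. So Proposition \ref{prop:sound} gives, for a probe $z$ and $n_i\leq n<n_{i+1}$,
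\begin{equation}\label{eq:ceiling}
K(z\uhr n)\leq n-\tfrac34n_i+K(n\mid i)+O(1)\leq n+g(i)+O(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:sound} and \ref{prop:rich}]
Take $g=0$. The Levin--Schnorr theorem gives (1)$\Rightarrow$(2), and \eqref{eq:ceiling} gives (2)$\Rightarrow$(3). Suppose $x$ is not 1-random, so that $\ell-K(x\uhr\ell)$ is unbounded above. If $i$ has binary expansion $1(x\uhr\ell)$, then $\ell\leq i$ and $K(x\uhr\ell,i)\leq K(x\uhr\ell)+O(1)$. By Proposition \ref{prop:rich} with $S=\omega$, (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel} assuming Theorem \ref{thm:bi} and Propositions \ref{prop:sound} and \ref{prop:rich}]
List the strings as $\alpha_0,\alpha_1,\ldots$ in order of length. Let $i_0=0$, and let $i_{k+1}$ be the least $i$ with $n_i/2>\tow(n_{i_k+1})$. Put $g(i_k)=|\alpha_k|$, and $g(i)=0$ for all other $i$. As $n_i$ depends only on $g\uhr i$, this defines a computable $g$ with $g(i)\leq i$.

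For $a\in2^\omega$, call a probe $z$ an \emph{$a$-probe} if every real $y$ with $\h y\leq_K z$ satisfies
\begin{equation}\label{eq:aprobe}
K(y\uhr n_{i_k+1})\leq n_{i_k}+O(1)\quad\text{for all $k$ with }\alpha_k\not\prec a.
\end{equation}
By Theorem \ref{thm:bi}, this is a definable relation between $z$ and a $\pi$-preimage of $a$. So it suffices to show that $x\oplus a$ is 1-random if and only if $x$ bounds every $a$-probe.

Suppose $x\oplus a$ is 1-random. Then $K(x\uhr n,a\uhr\ell)\geq n+\ell-O(1)$ for all $n,\ell$. Let $z$ be an $a$-probe. Since $\h z\leq_K z$, condition \eqref{eq:aprobe} holds for $y=z$. Let $n_i\leq n<n_{i+1}$.
\begin{itemize}
\item If $g(i)=0$, then $K(z\uhr n)\leq n+O(1)$ by \eqref{eq:ceiling}.
\item If $i=i_k$ and $\alpha_k\not\prec a$, the same bound holds. For $n<2^{3n_i/4}$ use the first inequality of \eqref{eq:ceiling}. For larger $n$, \eqref{eq:aprobe} gives $K(z\uhr n)\leq n_i+K(n)+O(1)$.
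\item If $i=i_k$ and $\alpha_k\prec a$, then $n$ computes $\alpha_k$, so $K(x\uhr n)\geq n+g(i)-O(1)$.
\end{itemize}
In each case $K(z\uhr n)\leq K(x\uhr n)+O(1)$.

Suppose $x\oplus a$ is not 1-random, so that $2\ell-K(x\uhr\ell,a\uhr\ell)$ is unbounded above. Then Proposition \ref{prop:rich} applies to $S=\{i_k:\alpha_k\prec a\}$ and gives a probe $z\not\leq_K x$. If $\alpha_k\not\prec a$ and $N=\tow(n_{i_k+1})$, then $z$ is zero on $[n_{i_k}/32,N)$. Hence $\h y\leq_K z$ implies
\[
K(y\uhr n_{i_k+1})\leq K(\h y\uhr N)+O(1)\leq K(z\uhr N)+O(1)\leq n_{i_k}+O(1).
\]
Thus $z$ is an $a$-probe.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sound}}\label{sec:sound}
Suppose $K(z\uhr n_i)\geq n_i/4+d_i$ for all $i$ in an infinite set, where $d_i\to\infty$. We may assume that the $d_i$ are integers with $d_i\leq n_i/4$. A length $n\in[n_i-d_i,n_i]$ computes $n_i$, so
\[
K(z\uhr n)\geq K(z\uhr n_i)-(n_i-n)-O(1)\geq n/4-O(1).
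\]
Define $\delta'$ from the intervals $[n_i-d_i,n_i]$ as $\delta$ was defined from the windows, and let $f=\beta+\delta'/16$. Since $\delta'\leq\delta$, we have $f(n)\leq n/4$. By Lemma \ref{lem:smooth} there is $v$ with $K(v\uhr n)=f(n)+O(1)$. Then $v\leq_K M$ and $v\not\leq_K B$. But $f(n)\leq\max\{K(z\uhr n),\beta(n)\}+O(1)$, so $v$ lies below every common upper bound of $z$ and $B$. Hence $z$ is not a probe. \qed

\subsection{Proof of Proposition \ref{prop:rich}}\label{sec:rich}
All $O$-constants in this subsection depend only on $g$ and the universal machine.

\medskip
\noindent\textbf{A length at which $x$ is simple.}
We store bits of $x$ in a length, as in \cite{MY08}. Let $\ell\leq i$, with $i\in S$ large, and put
\[
d:=\ell+g(i)-K(x\uhr\ell,i),\qquad j:=\log n_{i+1}-6.
\]
Note that $d\leq2i$. Let $p$ be a shortest program for $x\uhr\ell$ given $i^*$; then $|p|\leq j$. Let $N$ be the number with binary expansion $1\,p\,x[\ell,\ell+j-|p|)$. Then $n_{i+1}/64\leq N<n_{i+1}/32$, and $x\uhr(\ell+j-|p|)$ is computable from $i^*$ and $N$. Since $K(i)+|p|=\ell+g(i)-d+O(1)$,
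\begin{align}
K(x\uhr N)&\leq K(i)+K(N\mid i^*)+N-(\ell+j-|p|)+O(1)\nonumber\\
&=N-\tfrac34n_i+K(N\mid i^*)-d+O(1).\label{eq:dip}
\end{align}

\medskip
\noindent\textbf{Construction of $z$.}
The positions \emph{reserved} for $i$ are the $n_i/4$ even numbers in $[n_i/2,n_i)$ and all numbers in $[n_i,n_{i+1}/32)$. We select infinitely many $i\in S$, called \emph{used}. The real $z$ is zero outside the positions reserved for used indices.

Start with a long string of zeros. Suppose an initial segment $\tau$ of $z$ has been defined, and let $c=K(\tau)$. Choose $(\ell,i)$ as above with $d\geq3c$ and $|\tau|\leq\log n_i$, and declare $i$ used. Put $s=c+K(i)$, so that $s=O(i)$. On the first $s$ positions reserved for $i$ write $10\cdots01$. These positions lie below $5n_i/8$. On the other reserved positions write a string $\rho$, and let $\rho^n$ be the part of $\rho$ written below $n$. By \eqref{eq:kraft}, each of the following fails with probability at most $1/4$, so we can choose $\rho$ to satisfy all three.
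\begin{itemize}
\item[(R1)] $K(\rho')\geq|\rho'|-2$ for every prefix $\rho'$ of $\rho$.
\item[(R2)] $K\big(z[n_i,n)\mid(z\uhr n_i)^*\big)\geq n-n_i-2$ for $n_i\leq n\leq n_{i+1}/32$.
\item[(R3)] $K\big(\rho^N\mid(i^*,N)^*\big)\geq|\rho^N|-2$.
\end{itemize}
Continue with $z\uhr(n_{i+1}/32)$ in place of $\tau$.

From $z\uhr N$ and $c$ we can compute $N$, $i$, $s$, $K(i)$ and $\rho^N$. Also $|\rho^N|=N-\frac34n_i-c-K(i)$. So (R3) gives
\[
K(z\uhr N)\geq K(i^*,N)+|\rho^N|-K(c)-O(1)\geq N-\tfrac34n_i+K(N\mid i^*)-2c-O(1).
\]
By \eqref{eq:dip}, $K(z\uhr N)-K(x\uhr N)\geq c-O(1)$. As $c\to\infty$, we get $z\not\leq_K x$.

We also need bounds in the windows. Let $q=n_i-t$ lie in the $i$th window, with $i$ large. Put $\rho_0=\rho^q$ if $i$ is used, and let $\rho_0$ be empty otherwise. Then
\begin{equation}\label{eq:window}
|\rho_0|-O(1)\leq K(z\uhr q)\leq|\rho_0|+n_i/30,\qquad K(z\uhr q)\leq\beta(q)+O(1).
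\end{equation}
If $i$ is unused, this holds because $z$ is zero on $[n_i/32,q)$ and $\beta(q)\geq3n_i/16$. If $i$ is used, the lower bound is (R1). For the upper bounds, describe $z\uhr q$ by $\tau^*$, $i^*$, $t$ and $\rho_0$; the first two determine $s$. This takes
\[
s+|\rho_0|+O(\log(t+2))=n_i/4-t/2+O(\log(t+2))
\]
bits, while $\beta(q)\geq n_i/4-3t/8$.

\medskip
\noindent\textbf{Construction of an upper bound.}
It remains to show that $z$ is a probe. Let $v\leq_K M$ and $v\not\leq_K B$. Then $K(v\uhr q)-\beta(q)$ is unbounded above for $q$ in the windows. We build $u\geq_K z,B$ whose complexity is close to $\beta(q)$ at some of these $q$. To stay above $B$ before $q$ without paying for it at $q$, the real $u$ copies in advance bits that $z$ is going to write anyway.

Call a position \emph{bound} if it has the form $n_i/2$ or is reserved for a used index, and \emph{free} otherwise. We make $u$ agree with $z$ on the bound positions. The bit at $n_i/2$ tells whether $i$ is used. So $u\uhr n$ computes $z\uhr n$ and the set of free positions below $n$. In particular $z\leq_K u$.

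Suppose $u\uhr a$ has been defined, where $a$ is large and $K(u\uhr a)\geq0.9a$. We can arrange this at the start, inside the initial string of zeros of $z$. Choose $q$ in the $i$th window with $K(v\uhr q)\geq\beta(q)+4a$ and with $i$ large compared to $a$. Let $\rho_0$ be as in \eqref{eq:window}, and put
\[
k:=\lceil\beta(q)\rceil-K(z\uhr q)+a.
\]
By \eqref{eq:window}, $k>0$ and $n_i/8\leq|\rho_0|+k\leq n_i/3$. Using a long string $\gamma$, fill the free positions in $[a,20n_i)$ in order as follows.
\begin{itemize}
\item First write $w:=\rho_0(\gamma\uhr k)$, followed by a single $1$. This ends at a length $n'$ with $n_i/8\leq n'<n_i/2$, since all positions in $[n_i/32,n_i/2)$ are free.
\item Write zeros in the remaining free positions below $q$.
\item From $q$ on, write $\gamma(k),\gamma(k+1),\ldots$.
\end{itemize}
For $q\leq n\leq20n_i$, let $k_n$ be the number of bits of $\gamma$ written below $n$. By \eqref{eq:kraft} and $\frac14+\sum_{t\geq2}t^{-2}<1$, we can choose $\gamma$ so that:
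\begin{itemize}
\item[(G1)] $K(\gamma'\mid\rho_0)\geq|\gamma'|-2$ for every prefix $\gamma'$ of $\gamma$;
\item[(G2)] $K\big(\gamma\uhr k_n\mid(z\uhr n)^*\big)\geq k_n-2\log(n-q+2)$ for $q\leq n\leq20n_i$.
\end{itemize}

\medskip
\noindent\textbf{Verification.}
The strings $(z\uhr q)^*$ and $u\uhr a$ determine $k$, and together with $\gamma\uhr k$ they determine $u\uhr q$. Hence
\begin{equation}\label{eq:tight}
K(u\uhr q)\leq K(z\uhr q)+2a+k+O(1)\leq K(v\uhr q)-a+O(1).
\end{equation}
We show that $K(u\uhr n)\geq\beta(n)-O(1)$ for $a\leq n\leq20n_i$.

\emph{Case $a\leq n\leq3a$.} Here $K(u\uhr n)\geq0.9a-O(\log a)\geq n/4$.

\emph{Case $3a\leq n\leq n'$.} Either at least $n/3$ positions in $[a,n)$ are free, or at least $n/3$ are bound. In the first case $u\uhr n$ and $a$ compute a prefix of $w$ of length $n/3-O(1)$. In the second case all but $O(\log n)$ of the bound positions below $n$ carry a prefix of a single one of the strings $\rho$, because we chose $|\tau|\leq\log n_i$ at each step. By (R1) and (G1), either case gives $K(u\uhr n)\geq n/3-O(\log n)\geq n/4$.

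\emph{Case $q\leq n\leq20n_i$.} From $u\uhr n$, $a$ and $n-q$ we can compute $z\uhr n$ and $\gamma\uhr k_n$. So by (G2),
\[
K(u\uhr n)\geq K(z\uhr n)+k_n-O(\log a)-O(\log(n-q+2)).
\]
We have $K(z\uhr\min\{n,n_i\})\geq K(z\uhr q)-O(\log(n-q+2))$. Every odd position in $[q,n_i)$ is free and contributes to $k_n$. Every position in $[n_i,n)$ contributes one bit to $k_n$ if $i$ is unused, and one bit to $K(z\uhr n)$, by (R2), if $i$ is used. Therefore
\begin{equation}\label{eq:rise}
\begin{split}
K(u\uhr n)\geq{}&\beta(q)+a/2+\tfrac12(\min\{n,n_i\}-q)\\
&+\max\{n-n_i,0\}-O(\log(n-q+2)).
\end{split}
\end{equation}
This is at least $\beta(n)-O(1)$, since the increments of $\beta$ are at most $3/8$.

\emph{Case $n'\leq n\leq q$.} Now $u\uhr n$ contains the copy of $\rho_0$. So $u\uhr q$ is computable from $u\uhr n$, $a$ and $q-n$, once we know whether $i$ is used and, if so, the value of $s$. These last data can be read from $u\uhr n$ when $n\geq5n_i/8$. Otherwise they cost $O(\log n_i)=O(\log(q-n))$ bits. By \eqref{eq:rise} at $q$,
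\[
K(u\uhr n)\geq\beta(q)-O(\log(q-n+2))\geq\beta(n)-O(1),
\]
since the increments of $\beta$ are at least $1/8$.

Finally, \eqref{eq:rise} gives $K(u\uhr20n_i)\geq18n_i$, so we can repeat the construction with $20n_i$ in place of $a$. The resulting real satisfies $B\leq_K u$, and $v\not\leq_K u$ by \eqref{eq:tight}. Thus $z$ is a probe. \qed

\section{Proof of Theorem \ref{thm:bi}}\label{sec:bi}

We attach to each real $x$ a sequence of random keys, and define the set of degrees whose information is approximately one such sequence. The approximate information is then enough to recover the degree of $\h x$ exactly.

\subsection{Framework and observation}
Let $t_j:=2^{2^j}$ and write $y_{[j]}:=y\uhr t_j$. Call $y$ \emph{small} if $K(y_{[j]})$ is bounded by a polynomial in $j$. Estimates in this section are for all large $j$, and constants may depend on the reals involved.

Let $(w_j)$ be a sequence of finite objects such that $w_j$ uniformly computes $j$ and $w_{j-1}$, and $K(w_j)$ is bounded by a polynomial. Let $p_j$ be the first program found for $w_j$ within that bound, read as a number. Then the real $y=\{t_j+p_{j+1}:j\text{ large}\}$ \emph{represents} $(w_j)$, in the sense that $y_{[j]}$ and $w_j$ are uniformly computable from each other. We always regard $j$ as part of $w_j$. Note that $x\leq_K y$ whenever $x_{[j+1]}$ is uniformly computable from $y_{[j]}$.

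The first lemma turns a $K$-reduction into a conditional description. Related facts about sparse sets appear in \cite{MS,BV,Wang}.

\begin{lemma}\label{lem:cond}
Let $u$ be small and $x\leq_K u$. Then $K\big(x_{[j]}\mid(w,u_{[j+1]})^*\big)=O(1)$ for all $j$ and all $w$ with $K(w)\leq2^{j+4}$.
\end{lemma}
\begin{proof}
Let $v=u_{[j+1]}$, and let $p$ be the first program found for $v$ within the polynomial bound. For $m\leq\sqrt{t_j}$, the length $n=t_j+\langle m,p\rangle$ is below $t_{j+1}$, where $\langle\cdot,\cdot\rangle$ is Cantor's pairing. The string $x\uhr n$ computes $(m,v,x_{[j]})$, and $(m,v)$ computes $u\uhr n$. So
\begin{equation}\label{eq:short}
K(m,v,x_{[j]})\leq K(m,v)+O(1)\qquad(m\leq\sqrt{t_j}).
\end{equation}

Given $w$, let $r=K(w,v)$. Suppose $w$ is the $i$th element, $i\geq1$, in the enumeration of $S_{v,r}=\{w':K(w',v)\leq r\}$, and let $s$ be the number of binary digits of $i$. The triples $(v,r,s)$ with $|S_{v,r}|\geq2^{s-1}$ form a c.e.\ set, over which
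\[
\sum2^{s-r}\leq4\sum_{v,r}|S_{v,r}|2^{-r}\leq8.
\]
So $m=\langle r,s\rangle$ satisfies $K(m,v)\leq r-s+O(1)$, and $m=O(4^j)$. We recover $w$ from $(m,v)$ and $s$ further bits. By \eqref{eq:short},
\[
K(w,v,x_{[j]})\leq K(m,v,x_{[j]})+s+O(1)\leq K(w,v)+O(1).\qedhere
\]
\end{proof}

Taking $w$ empty, we see that a small $u$ bounds only countably many reals, and that each of them satisfies
\begin{equation}\label{eq:approx}
K(x_{[j]}\mid u_{[j+1]})=O(\log j).
\end{equation}

\begin{lemma}\label{lem:size}
Let $e>0$ and $0<\alpha<\alpha'$ be rational. There is a definable property $\Size(y;\alpha j^e,\alpha'j^e)$ which holds if $\limsup_jK(y_{[j]})/j^e\leq\alpha$, and fails if this limit superior exceeds $\alpha'$.
\end{lemma}
\begin{proof}
Choose a rational $\gamma>\alpha$ and an integer $k\geq2$ with $\gamma k/(k-1)\leq\alpha'$. Put $\ell_j=\log t_{j+1}$ and $L_j=\ell_j+\lceil\gamma j^e\rceil$. Let $r_1\oplus\cdots\oplus r_k$ be 1-random. Let $v_i$ carry $r_i\uhr L_j$ on $[t_j-L_j,t_j)$ for each large $j$, and be zero elsewhere. The property is ``$y\leq_K v_1,\ldots,v_k$''.

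For $t_j\leq n<t_{j+1}$ we have $K(v_i\uhr n)\geq L_j-O(1)$ and $K(y\uhr n)\leq K(y_{[j+1]})+\ell_j+O(1)$. This proves the first assertion.

Conversely, suppose $y\leq_K v_1,\ldots,v_k$. Read $\rho_i=r_i\uhr(\ell_j-2)$ as a binary number, and let $n=t_j+\rho_i$. Since $n\leq t_{j+1}/2$, the string $v_i\uhr n$ is computable from $r_i\uhr L_j$. So
\[
K(\rho_i,y_{[j]})\leq K(y\uhr n)+O(1)\leq L_j+O(\log j).
\]
Hence
\[
k\ell_j-O(1)\leq K(y_{[j]})+\sum_iK(\rho_i\mid y_{[j]}^*)\leq kL_j-(k-1)K(y_{[j]})+O(\log j),
\]
which gives $\limsup_jK(y_{[j]})/j^e\leq\alpha'$.
\end{proof}

Joins need not exist, so we use a substitute. Let $x\leq y\sqcup y'$ abbreviate the statement that $x\leq_K u$ for every $u\geq_K y,y'$ with $\Size(u;j^7,2j^7)$.

\begin{lemma}\label{lem:join}
Suppose $K(y_{[j]})$ and $K(y'_{[j]})$ are $O(j^6)$.
\begin{enumerate}
\item If $x\leq y\sqcup y'$, then $K(x_{[j]}\mid y_{[j+2]},y'_{[j+2]})=O(\log j)$.
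\item If $K(x_{[j+2]}\mid y_{[j]},y'_{[j]})=O(1)$, then $x\leq y\sqcup y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply \eqref{eq:approx} to a real $u$ representing $(y_{[j+1]},y'_{[j+1]})$. For (2), let $u\geq_K y,y'$ be small and let $t_{j+1}\leq n<t_{j+2}$. Lemma \ref{lem:cond} with $w=u\uhr n$ gives $K(y_{[j]},y'_{[j]}\mid w^*)=O(1)$. So $K(x\uhr n)\leq K(w)+O(1)$.
\end{proof}

Let $\kappa(j)$ be the number of values of $\tow$ below $t_j$. Then $\h x_{[j]}$ carries the same information as $(j,x\uhr\kappa(j))$. For large $j$,
\begin{equation}\label{eq:kappa}
8^{\kappa(j)}\leq\log j,\qquad\kappa(j+2)\leq\kappa(\lceil j/2\rceil)+1.
\end{equation}
The next lemma is modeled on the theorem that nontrivial upper cones in the Turing degrees are null \cite{Sacks}.

\begin{lemma}\label{lem:null}
Let $l$ be computable, nondecreasing and polynomially bounded. Fix $x$, and let $u^r$ represent $(\h x_{[j+1]},r\uhr l(j))$. If $y\leq_K u^r$ for a non-null set of reals $r$, then $y\leq_K\h x$.
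\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:cond} with $w=n$. There are a constant $c$ and a set of reals $r$ of outer measure $\varepsilon>0$ such that, for all $j$ and $n\leq t_j$,
\[
K\big(n,\h x_{[j+2]},r\uhr l(j+1),y_{[j]}\big)\leq K(n,\h x_{[j+2]})+l(j+1)+c.
\]
This holds for at least $\varepsilon2^{l(j+1)}$ strings $r\uhr l(j+1)$. Summing over them, the coding theorem gives $K(n,\h x_{[j+2]},y_{[j]})\leq K(n,\h x_{[j+2]})+O(1)$. For $t_{j-1}\leq n<t_j$, the string $\h x_{[j+2]}$ is computable from $\h x\uhr n$ and $O(1)$ bits. So $K(y\uhr n)\leq K(\h x\uhr n)+O(1)$.
\end{proof}

\subsection{Construction of the parameters}
Write $\underline n:=0^n10^\omega$. A \emph{system} is one of the following seven pairs $(I,F)$ with $F\subseteq(2^\omega)^I$. Three have $I=\{a\}$, for $a=1,2,3$, and $F=2^\omega$. The other four have $I=\{1,2,3\}$, and $F$ is the closure of one of the sets
\begin{gather*}
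\{(x,x,x):x\in2^\omega\},\qquad\{(\underline n,x,x):x(n)=1\},\\
\{(\underline m,\underline n,\underline{m+n}):m,n\in\omega\},\qquad\{(\underline m,\underline n,\underline{mn}):m,n\in\omega\}.
\end{gather*}
Restrictions of tuples are taken coordinatewise. The set $F_j=\{\bar x\uhr\kappa(j):\bar x\in F\}$ is computable from $j$, and $|F_j|\leq\log j$ for large $j$. We use the following random data.
\begin{itemize}
\item For $a=1,2,3$, a table of strings $T^a(i,\sigma)$ of length $(i+1)^3-i^3$, where $i\in\omega$ and $\sigma\in2^{\kappa(i)}$. The \emph{key} $e_j(\bar x)$ of $\bar x=(x_a)_{a\in I}$ is the concatenation of the entries $T^a(i,x_a\uhr\kappa(i))$ for $a\in I$ and $i<j$. It has length $|I|j^3$ and depends only on $\bar x\uhr\kappa(j)$.
\item For each system and each $j\geq1$, a vector $s_j\in\mathbb F_2^{\,j}$ and a family $H_j=(H_{j,\sigma})_{\sigma\in F_j}$ of $j\times|I|j^3$ matrices over $\mathbb F_2$.
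\end{itemize}
Put
\[
c_{j,\sigma}:=H_{j,\sigma}\,e_j(\sigma)+s_j,\qquad c_j:=(c_{j,\sigma})_{\sigma\in F_j}.
\]
Thus any one key, together with its index, recovers $s_j$ from $(H_j,c_j)$.

We read all the random data, in increasing order of $i$ and $j$, from disjoint parts of a 1-random real $R$. One further condition of measure one will be imposed on $R$ below. Suppose $P,P'$ are disjoint sets of positions, bounded by a polynomial in $j$ and described by $O(\log j)$ bits. Then
\begin{equation}\label{eq:ind}
K(R\uhr P\mid R\uhr P')\geq|P|-O(\log j),
\end{equation}
since otherwise we could compress an initial segment of $R$.

Let the real $T^a$ represent $(T^a(i,\cdot))_{i<j+2}$, and let $T$ represent the three tables together. For each system, let $L$ represent $(H_i,c_i)_{i\leq j}$ and let $S$ represent $(s_i)_{i\leq j-2}$. All these reals have complexity $O(j^6)$ at $t_j$. Call $y$ a \emph{solution} of the system if:
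\begin{itemize}
\item[(S1)] $\Size(y;|I|j^3,(|I|+0.01)j^3)$;
\item[(S2)] $y\leq w\sqcup T$ for some $w$ with $\Size(w;j^{1/2},2j^{1/2})$;
\item[(S3)] $S\leq y\sqcup L$.
\end{itemize}
This is a definable property. For $\bar x\in F$, let $E^{\bar x}$ represent $(\bar x\uhr\kappa(j),e_j(\bar x))$. By Lemma \ref{lem:join}(2), $E^{\bar x}$ is a solution; in (S2), let $w$ represent $\bar x\uhr\kappa(j+2)$. Every solution is close to one of these.

\begin{proposition}\label{prop:key}
For every solution $y$ of $(I,F)$ there is $\bar x\in F$ such that $K(e_j(\bar x)\mid y_{[j]})\leq0.09j^3$ for all large $j$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:bi} assuming Proposition \ref{prop:key}]
Let $y,y'$ be solutions of two systems, with tuples $\bar x,\bar x'$ as in the proposition. Let $h$ be the number of distinct pairs among the $(a,x_a)$ and $(a,x'_a)$. Distinct pairs share only finitely many table entries. So by \eqref{eq:approx} and \eqref{eq:ind}, every small $u\geq_K y,y'$ satisfies
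\begin{equation}\label{eq:count}
K(u_{[j]})\geq(h-0.18)j^3-o(j^3).
\end{equation}
Taking $u=y\equiv_K y'$ and using (S1), we see that $\bar x$ is unique and depends only on the degree of $y$. Call it $\pi(y)$. Then $\pi(E^{\bar x})=\bar x$. Let $\Y_a$ be the set of degrees of solutions of $(\{a\},2^\omega)$, and let $\Y:=\Y_1$.

\medskip
\noindent\textbf{Item (1).}
Let $y$ solve a system with $|I|=3$, and let $y'\in\Y_a$. We claim that $\pi(y')=\pi(y)_a$ if and only if some $u\geq_K y,y'$ satisfies $\Size(u;3.3j^3,3.5j^3)$. If the two reals differ, then $h=4$ and \eqref{eq:count} excludes such $u$. Suppose they are equal. By (S1), \eqref{eq:ind} and symmetry of information, $K(y_{[j]}\mid e_j(\pi(y)))\leq0.1j^3+o(j^3)$, and likewise for $y'$. So $K(y_{[j]},y'_{[j]})\leq3.2j^3+o(j^3)$, and a real representing $(y_{[j+1]},y'_{[j+1]})$ serves as $u$.

By the claim, for each of the four ternary sets $F$ the relation
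\[
\{(y_1,y_2,y_3)\in\Y_1\times\Y_2\times\Y_3:(\pi(y_1),\pi(y_2),\pi(y_3))\in F\}
\]
is definable. The diagonal defines equality of $\pi$-values, within each $\Y_a$ and between them. The other three relations, with parameters for $0^\omega$ and $\underline0$, define the set $\{\underline n:n\in\omega\}$, addition, multiplication and the relation $x(n)=1$. This interprets the standard model of second-order arithmetic, with $y$ standing for $\pi(y)$. As $\pi$ is onto, every real is available as a parameter. Item (1) follows.

\medskip
\noindent\textbf{Item (2).}
Let $y\in\Y_a$ and $x=\pi(y)$. Given $y_{[j]}$ and $T^a_{[j]}$, search for $\sigma\in2^{\kappa(j)}$ with $K(e_j(\sigma)\mid y_{[j]})\leq0.09j^3$. The search succeeds for large $j$. If $\sigma$ differed from $x$ below $\kappa(\lceil j/2\rceil)$, the two keys would use different entries for all $i\in[j/2,j)$. Then \eqref{eq:ind} would give $K(y_{[j]})\geq(15/8-0.18)j^3-o(j^3)$, contrary to (S1). By \eqref{eq:kappa}, it follows that $K(\h x_{[j+2]}\mid y_{[j]},T^a_{[j]})=O(1)$. So
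\begin{equation}\label{eq:decode}
\h x\leq y\sqcup T^a.
\end{equation}

Let $u^x_a$ represent $(\h x_{[j+1]},T^a_{[j+1]})$. It bounds both $T^a$ and the solution $E^x\in\Y_a$. Call $x$ \emph{good} if every common lower bound of $u^x_1$ and $u^x_2$ is below $\h x$. Fix $x$ and the first table. Then $u^x_1$ has countably many lower bounds, so by Lemma \ref{lem:null}, $x$ is good for almost every second table. Goodness is coanalytic in $x$ and $R$, hence measurable. By Fubini's theorem we may choose $R$ so that all members of some conull Borel set $\mathcal G$ are good.

For $x\in\mathcal G$, \eqref{eq:decode} and goodness show that $\h x$ has the greatest degree among the reals $w$ such that
\[
w\leq y\sqcup T^a\quad\text{for $a=1,2$ and all $y\in\Y_a$ with $\pi(y)=x$}.
\]
By item (1), the map in item (2) is therefore definable on $\pi^{-1}(\mathcal G)$.

Now let $x$ be arbitrary, and write $\triangle$ for symmetric difference. We claim that $\h x$ has the greatest degree among the reals $w$ such that
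\[
w\leq\h r\sqcup\widehat{r\triangle x}\quad\text{whenever $r$ and $r\triangle x$ lie in }\mathcal G.
\]
By Lemma \ref{lem:join}(2), $\h x$ is such a real. Any such $w$ lies, for almost every $r$, below the real representing $(\h x_{[j+1]},r\uhr\kappa(j+1))$. So $w\leq_K\h x$ by Lemma \ref{lem:null}. This proves item (2).

The last assertion of the theorem follows from the two items, since $\leq_K$ is arithmetical and so every definable relation is projective.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
We first show that recovering $s_j$ requires almost all of some single key. The proof is a second moment argument of the kind used for the leftover hash lemma \cite{ILL}.

\begin{lemma}\label{lem:lock}
Let $e=(e_1,\ldots,e_m)$ be vectors in $\mathbb F_2^k$, let $H=(H_1,\ldots,H_m)$ be $D\times k$ matrices, let $s\in\mathbb F_2^D$, and put $c=(H_ie_i+s)_{i\leq m}$. Let $p$ be a string from which $m,D,k$ are computed by a fixed procedure. Suppose $D$ is sufficiently large and
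\[
K(H,s\mid e,p)\geq mDk+D-D/10,\qquad K(s\mid H,c,p)\leq D/10.
\]
Then $K(e_i\mid p)=O(mD)$ for some $i$.
\end{lemma}
\begin{proof}
Put the uniform measure on all triples $(H',c',s')$ of the same shape as $(H,c,s)$. Let $Z$ be the set of triples with $K(s'\mid H',c',p)\leq D/10$. It is c.e.\ given $p$, and $\Pr(Z)\leq2^{-0.9D}$. For a tuple $e'$, let $A_{e'}$ be the set of triples with $c'_i=H'_ie'_i+s'$ for all $i$. It has $2^{mDk+D}$ elements and probability $2^{-mD}$.

Call $e'$ \emph{heavy} if $|Z\cap A_{e'}|\geq2^{-D/5}|A_{e'}|$. The heavy tuples are c.e.\ given $p$. The tuple $e$ is heavy, for otherwise the index of $(H,c,s)$ in $Z\cap A_e$ would give $K(H,s\mid e,p)\leq mDk+D-D/5+O(1)$.

Call two tuples \emph{disjoint} if they differ in every coordinate. For disjoint $e',e''$ the events $A_{e'}$ and $A_{e''}$ are independent, since the vectors $H'_i(e'_i-e''_i)$ are uniform and independent. Suppose there were $2^{mD}$ pairwise disjoint heavy tuples, and let $X$ count how many of their events occur. Then $\mathbb E X^2\leq2$, and the Cauchy--Schwarz inequality gives
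\[
2^{-D/5}\leq\mathbb E[X1_Z]\leq(2\cdot2^{-0.9D})^{1/2}.
\]
This is false for $D>2$.

Now enumerate the heavy tuples, and keep each one that is disjoint from all those kept before. Fewer than $2^{mD}$ are kept, and $e$ agrees with one of them in some coordinate $i$. The index of that tuple and the number $i$ describe $e_i$.
\end{proof}

Let $y$ be a solution, and write $Y=y_{[j+4]}$. By (S2), (S3) and Lemma \ref{lem:join}(1),
\begin{equation}\label{eq:two}
K(Y\mid T_{[j+6]})=O(\sqrt j),\qquad K(s_j\mid Y,L_{[j+4]})=O(\log j).
\end{equation}
Let $p=\big(j,Y,(H_i,c_i)_{i\leq j+4,\,i\neq j}\big)$ and $e=(e_j(\sigma))_{\sigma\in F_j}$. By \eqref{eq:two}, the pair $(e,p)$ has complexity $O(\sqrt j)$ given a part of $R$ disjoint from $(H_j,s_j)$. So \eqref{eq:ind} and \eqref{eq:two} give the two hypotheses of Lemma \ref{lem:lock}, with $D=j$. We obtain $\sigma_j\in F_j$ such that $E=e_j(\sigma_j)$ satisfies $K(E\mid p)=O(j\log j)$.

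Next we remove everything but $Y$ from the condition. Let $H=(H_i)_{i\leq j+4}$, regarded as a string. The $c_i$ have total length $O(j^2\log j)$, so $K(E\mid Y,H)=O(j^2\log j)$. By \eqref{eq:ind} and \eqref{eq:two}, $K(H\mid E,Y)\geq|H|-O(\sqrt j)$. Symmetry of information now gives
\begin{equation}\label{eq:knows}
K(e_j(\sigma_j)\mid y_{[j+4]})=o(j^3).
\end{equation}

It remains to see that $y$ cannot switch between keys. For $j\leq j'\leq2j$, let $\Delta(j,j')$ be the total length of the table entries used in $e_j(\sigma_j)$ but not in $e_{j'}(\sigma_{j'})$. By \eqref{eq:ind}, the two keys have joint complexity at least $|I|j'^3+\Delta(j,j')-O(\log j)$. By \eqref{eq:knows}, both have complexity $o(j^3)$ given $y_{[j'+4]}$. So (S1) implies
\begin{equation}\label{eq:switch}
\Delta(j,j')\leq0.01j'^3+o(j^3).
\end{equation}

If $\sigma_j$ and $\sigma_{j+1}$ differed below $\kappa(\lceil j/2\rceil)$, then $\Delta(j,j+1)\geq\frac78j^3-O(j^2)$. By \eqref{eq:switch} this happens only finitely often. Hence the $\sigma_j$ converge to a tuple $\bar x$, and $\sigma_j$ agrees with $\bar x$ below $\kappa(\lceil j/2\rceil)$ for large $j$. Since $F$ is closed, $\bar x\in F$.

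In particular $\sigma_{2j}$ agrees with $\bar x$ below $\kappa(j)$. By \eqref{eq:switch} with $j'=2j$, the entries in which $e_j(\bar x)$ differs from $e_j(\sigma_j)$ have total length at most $0.08j^3+o(j^3)$. Together with \eqref{eq:knows}, this gives $K(e_j(\bar x)\mid y_{[j+4]})\leq0.08j^3+o(j^3)$. Finally, $e_{j+4}(\bar x)$ has only $O(j^2)$ more bits than $e_j(\bar x)$. The proposition follows. \qed

\end{document}
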